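# Counting Solutions of Thue Inequalities in a Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof, with smaller constants, of Thunder's bound for the number of primitive points of a lattice that satisfy $|F(x,y)|\le m$. No theorem on Diophantine approximation is quoted, and the form $F$ may be reducible.

## Introduction

Throughout, $F(X,Y)\in\mathbb Z[X,Y]$ is a form of degree $d\ge3$ with discriminant $D(F)\ne0$, and $m$ is a positive integer. We count the primitive points of a sublattice $\Lambda\subseteq\mathbb Z^2$ that satisfy
$$|F(x,y)|\le m.\tag{1}$$
A point of $\Lambda$ is called primitive if it is part of a basis of $\Lambda$. This includes every point of $\Lambda$ with coprime coordinates.

For irreducible $F$, finiteness goes back to Thue [9]. Lewis and Mahler [6] gave an explicit bound for the number of coprime solutions of $|F(x,y)|=m$, and Evertse [4] gave one that does not involve the coefficients of $F$. Bombieri and Schmidt [2] reached $O(d^{1+\omega(m)})$, where $\omega(m)$ counts the primes dividing $m$. Stewart [8] then showed that only the primes in a suitably large divisor of $m$ need be counted. Thunder [10] refined Stewart's result by distributing the solutions among sublattices and counting within each one. (Our references to [10] are to the arXiv text of May 2015.)

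For a prime $p$, let $c_F(p)$ count the linear factors of $F$ over $\mathbb Q_p$, up to scalars, and put $c_F(m)=\prod_{p\mid m}c_F(p)$. The sublattices come from the following.

**Theorem 1.** *Assume that $|m|_p<|D(F)|_p$ for each prime $p\mid m$. Then $c_F(m)$ sublattices of $\mathbb Z^2$, each of determinant $m/\gcd(m,D(F))$, suffice to cover the coprime pairs $(x,y)$ with $m\mid F(x,y)$.*

In [10, Theorem 1] the determinant is given as $m$. This is correct when $m$ is prime to $D(F)$, the case needed for the Corollary below, but not in general. Take $F=XY(X+3Y)$ and $m=27$, so that $D(F)=9$ and $c_F(m)=3$. Then $27$ divides $F$ at the four points $(1,0)$, $(0,1)$, $(9,1)$, $(18,1)$, and no two of them lie in a common sublattice of determinant $27$.

Our subject is the main theorem of [10], the count within one lattice.

**Theorem 2.** *Let $\Lambda\subseteq\mathbb Z^2$ be a sublattice, and define $A>0$ by $\det(\Lambda)=Am^{2/d}/|D(F)|^{1/d(d-1)}$. Put*
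$$A_0=\max\{A,5^4\},\qquad E=2+\frac{2\log m}{d\log A_0},\qquad N=2+2d\left(8+\frac{12+\log E}{\log(d-1)}\right).$$
*Fewer than $N$ primitive points of $\Lambda$ satisfy (1) if $A\ge5^4$, and fewer than $(2\cdot5^4/A)N$ do so if $A<5^4$.*

Theorem 2 of [10] is this statement for forms of content 1, with 11 and 31 in place of 8 and 12. Its corollary is the following, with 43 in place of 26.

**Corollary.** *Let $m'$ be a divisor of $m$ that is prime to $D(F)$, with $m'=Am^{2/d}/|D(F)|^{1/d(d-1)}$ and $A\ge1$. At most*
$$2500d\left(26+\frac{\log\big(2+\log m/(1+\log A)\big)}{\log(d-1)}\right)c_F(m')$$
*coprime pairs $(x,y)$ satisfy both (1) and $m'\mid F(x,y)$.*

*Proof.* Theorem 1, applied to $m'$, and Theorem 2 give the bound $1250Nc_F(m')$. Now use $(d/2)\log A_0\ge1+\log A$ and $1/3+8+12/\log2<26$. ∎

The proof of Theorem 2 in [10] works with three minimal heights. It counts small solutions by comparing them with a base solution through a system of truncated exponents. Large solutions require two gap arguments and a quantitative Roth-type theorem quoted from [7]. Akhtari's bound for large solutions [1] is an alternative, but it rests on linear forms in logarithms.

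We use one height, no base solution and no system of exponents. A single one-line gap principle serves for solutions of every size. The Roth-type theorem is not needed: Thue's original auxiliary polynomial, with one parameter and crude estimates, already gives better constants in about a page. Since we make it vanish at all the roots at once, reducible forms need no separate treatment.

The ingredients have earlier sources. Minimizing the height, Lemma 1, the telescoping product in Lemma 2 and the passage to sublattices come from Bombieri and Schmidt [2]. Completing a solution to a basis by a short vector, as in Lemma 2, appears in Chudnovsky [3, §3] for irreducible forms and $m=1$. Lemma 3 is a version of the Lewis–Mahler inequality (see [6] and [8, Lemma 3]). Lemma 4 follows Thue [9], with Gauss's lemma limiting the order of vanishing, as in the account in [5, chap. 16]. Our contribution is the short explicit form of that lemma and the arrangement of these ideas into a complete elementary proof. The heuristics for Stewart's conjecture in [10, Theorems 3 and 4] are independent of Theorem 2 and are not treated here.

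## Lattices from Congruences

*Proof of Theorem 1.* Put $m_0=m/\gcd(m,D(F))$. Let $(x,y)$ be a coprime pair with $m\mid F(x,y)$, and let $p\mid m$. Scale the linear factors of $F$ over $\mathbb Q_p$ to have coprime coefficients in $\mathbb Z_p$. We claim that one of them, $L_p$, satisfies $|L_p(x,y)|_p\le|m_0|_p$.

The claim is invariant under $\mathrm{GL}_2(\mathbb Z)$, so we may take $(x,y)=(0,1)$. Write $F=a_0Y^d+XF_1(X,Y)$ and $a_1=F_1(0,1)$. Modulo $a_0$ we have $D(F)\equiv D(XF_1)=a_1^2D(F_1)$. Since $|a_0|_p\le|m|_p<|D(F)|_p$, this forces $|a_0|_p<|D(F)|_p\le|a_1|_p^2$. By Hensel's lemma, $F(X,1)=a_0+a_1X+\cdots$ has a root $\alpha\in\mathbb Z_p$ with
$$|\alpha|_p\le|a_0/a_1|_p\le|m/D(F)|_p=|m_0|_p.$$
So $L_p=X-\alpha Y$ will do.

There are $c_F(m)$ ways to choose one $L_p$ for each $p\mid m$. For each choice, the conditions $|L_p(x,y)|_p\le|m_0|_p$ define a sublattice of index $m_0$, by the Chinese remainder theorem. ∎

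## Proof of Theorem 2

Nearly all of the work lies in the following case.

**Proposition.** *In the notation of Theorem 2, if $A\ge2^8$, then fewer than $N$ primitive points of $\Lambda$ satisfy (1).*

We assume $A\ge2^8$ until the Proposition is proved.

Define the height of a form $\prod_i(a_iX+b_iY)$ to be $\prod_i(|a_i|+|b_i|)$. It does not depend on the factorization, and it is at least the sum of the absolute values of the coefficients. So only finitely many integral forms of degree $d$ have height below a given bound. Among the bases $\mathbf z_1,\mathbf z_2$ of $\Lambda$ with $F(\mathbf z_1)\ne0$, choose one for which
$$G(X,Y)=F(X\mathbf z_1+Y\mathbf z_2)=a\prod_{i=1}^d(X-\alpha_iY)$$
has least height. Here $a$ is a non-zero integer and the $\alpha_i\in\mathbb C$ are distinct. Put
$$f(X)=G(X,1),\qquad H=|a|\prod_{i=1}^d(1+|\alpha_i|),\qquad B=H/m.$$
Since $|D(G)|=|D(F)|\det(\Lambda)^{d(d-1)}$, we have
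$$A^{d(d-1)/2}m^{d-1}=|a|^{d-1}\prod_{i<j}|\alpha_i-\alpha_j|.\tag{2}$$
The right side is at most $H^{d-1}$, because $|\alpha_i-\alpha_j|\le(1+|\alpha_i|)(1+|\alpha_j|)$. Hence
$$H\ge B\ge A^{d/2}\ge16^d.\tag{3}$$

From now on a *solution* is a coprime pair $(x,y)$ with $y>0$ and $|G(x,y)|\le m$. Apart from $\pm\mathbf z_1$, the points to be counted are the $\pm(x\mathbf z_1+y\mathbf z_2)$ with $(x,y)$ a solution. For a solution set
$$g_i(x,y)=\frac1{2y|x-\alpha_iy|}\in(0,\infty].$$

**Lemma 1.** *Let $(x,y)$ and $(u,v)$ be distinct solutions with $y\le v$ and $g_i(u,v)\ge1$. Then $g_i(x,y)\le v/y$.*

*Proof.* We have $1\le|xv-uy|\le v|x-\alpha_iy|+y|u-\alpha_iv|\le v|x-\alpha_iy|+\frac12$. ∎

**Lemma 2.** *At most $5d$ solutions have $y\le B^2$.*

*Proof.* Let $(x,y)$ be a solution with $G(x,y)\ne0$. Choose integers $x',y'$ with $x'y-xy'=1$ and $0\le y'<y$. Then
$$\left|\frac{x'-\alpha_iy'}{x-\alpha_iy}\right|=\left|\frac{y'}y+\frac1{y(x-\alpha_iy)}\right|\le1+2g_i(x,y).$$
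By our choice of basis, $G(xX+x'Y,\,yX+y'Y)$ has height at least $H$. Thus $H\le|G(x,y)|\prod_i\big(2+2g_i(x,y)\big)$, and (3) gives
$$\prod_{i=1}^d\max\{1,g_i(x,y)\}\ge B/4^d\ge B^{1/2}.\tag{4}$$

Only finitely many solutions have $y\le B^2$. For each $i$, list those with $g_i\ge1$ in order of non-decreasing $y$. By Lemma 1, the product of $g_i$ over all entries but the last is bounded by a telescoping product, and so by $B^2$.

Discard the at most $d$ solutions that come last in some list, and let $k$ be the number of solutions with $y\le B^2$ that remain. For these every $g_i$ is finite, so $G(x,y)\ne0$ and (4) holds. Multiplying (4) over them gives $B^{k/2}\le(B^2)^d$. Hence $k\le4d$. ∎

We say that a solution *belongs to* $\alpha_i$ if $g_i(x,y)\ge(y/B)^{d-2}$, or equivalently if
$$|\alpha_i-x/y|\le\frac{B^{d-2}}{2y^d}.\tag{5}$$

**Lemma 3.** *Every solution belongs to some root.*

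*Proof.* Number the roots so that $\alpha_1$ is nearest to $x/y$. Then $|\alpha_1-\alpha_j|\le2|\alpha_j-x/y|$ for all $j$, so (2) gives
$$\begin{aligned}A^{d(d-1)/2}m^{d-1}|\alpha_1-x/y|&\le2^{d-1}|f(x/y)|\cdot|a|^{d-2}\prod_{1<i<j}|\alpha_i-\alpha_j|\\&\le2^{d-1}my^{-d}H^{d-2}.\end{aligned}$$
Since $A^{d(d-1)/2}\ge2^d$, this implies (5) for $i=1$. ∎

By Lemma 1, the large solutions belonging to one root are far apart. Thue's method shows that they cannot be too far apart.

**Lemma 4.** *If the solutions $(x,y)$ and $(u,v)$ belong to the same root $\alpha$ and $y\ge(4H)^{120d}$, then $v<y^{128}$.*

*Proof.* Suppose that $v\ge y^{128}$, and let $r=\lfloor\log v/(8\log y)\rfloor$. Then $r\ge16$, so
$$y^{8r}\le v<y^{8r+8}\le y^{17r/2}.\tag{6}$$
Put $n=5dr$ and $C=(4H)^n$. For a polynomial $T$ write $T_j=T^{(j)}/j!$. This has integer coefficients if $T$ does.

*Step 1. There are $P,Q\in\mathbb Z[X]$, not both zero, of degree less than $n$ and with coefficients at most $C^9$ in absolute value, such that $P-\alpha_iQ$ vanishes to order at least $9r$ at $\alpha_i$ for every $i$.*

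Let $\rho_s$ be the remainder of $(aX)^s$ on division by $f$. Then $\rho_{s+1}=aX\rho_s-cf$, where $c$ is the coefficient of $X^{d-1}$ in $\rho_s$. By induction, $\rho_s$ has integer coefficients bounded by $H^s$. So for $s\le n$ the remainder of $a^nX^s$ has integer coefficients bounded by $H^n$.

It suffices to make the remainder of $a^n(P_j-XQ_j)$ vanish for $0\le j<9r$. This asks for a common zero of $9dr$ linear forms in the $2n=10dr$ coefficients of $P$ and $Q$. Each form has integer coefficients whose absolute values sum to at most $2n\cdot2^nH^n\le C$.

Let the unknowns range over $\{0,\dots,K\}$, where $K=\lfloor C^9\rfloor$. Each form takes at most $C(K+1)$ values, and $\big(C(K+1)\big)^{9dr}<(K+1)^{10dr}$. So two different choices give the same values for all the forms. Their difference is the required pair.

*Step 2. Put $R=vP-uQ$. Then $R_j(x/y)\ne0$ for some $j\le r$.*

Let $W=P'Q-PQ'$. If $W=0$, then $P=bT$ and $Q=cT$ for constants $b,c$, not both zero, and a non-zero polynomial $T$ of degree less than $n$. At most one of the numbers $b-\alpha_ic$ is zero, so Step 1 gives $\deg T\ge9r(d-1)>n$. This is impossible, so $W\ne0$.

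The coefficients of $W$ are bounded by $n^2C^{18}\le C^{20}=(4H)^{100dr}<y^r$. Suppose that $R$ vanishes to order greater than $r$ at $x/y$. Then $vW=R'Q-RQ'$ vanishes there to order at least $r$. By Gauss's lemma $(yX-x)^r$ divides $W$ in $\mathbb Z[X]$. So $y^r$ divides the leading coefficient of $W$, which contradicts the bound just given.

*Step 3. For this $j$, the non-zero integer $y^nR_j(x/y)$ has absolute value less than 1.*

Write $R=vS+(v\alpha-u)Q$, where $S=P-\alpha Q$. Let $T$ be either $S$ or $Q$. Since $1+|\alpha|\le H$, the coefficients of $T$ are bounded by $HC^9$, and
$$\sum_l2^l|T_l(\alpha)|\le HC^9\sum_{k<n}(2+|\alpha|)^k\le C^9(H+1)^n\le C^{10}.$$
Now apply Taylor's formula
$$T_j(x/y)=\sum_{l\ge j}\binom ljT_l(\alpha)(x/y-\alpha)^{l-j}.$$
By (5) we have $|\alpha-x/y|\le(H/y)^d\le1$, and by Step 1 we have $S_l(\alpha)=0$ for $l<9r$. Hence
$$|Q_j(x/y)|\le C^{10},\qquad|S_j(x/y)|\le C^{10}(H/y)^{8dr}.$$
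Also $|v\alpha-u|\le H^dv^{1-d}$ by (5). Therefore
$$y^n|R_j(x/y)|\le C^{10}H^{8dr}\big(vy^{-3dr}+y^{5dr}v^{1-d}\big).$$
As $d\ge3$, (6) gives $v\le y^{17dr/6}$ and $v^{d-1}\ge y^{16dr/3}$. So both terms in parentheses are at most $y^{-dr/6}$. Finally $2H^{8dr}<C^2$ and $y\ge(4H)^{360}$, whence
$$y^n|R_j(x/y)|<C^{12}y^{-dr/6}=\big((4H)^{360}/y\big)^{dr/6}\le1.$$
This contradiction proves the lemma. ∎

*Proof of the Proposition.* Fix a root $\alpha_i$, and consider the solutions with $y>B^2$ that belong to it. They all have $g_i\ge1$. If $(x,y)$ and $(u,v)$ are two of them with $y\le v$, then Lemma 1 gives $(y/B)^{d-2}\le v/y$, that is,
$$\log(v/B)\ge(d-1)\log(y/B).$$
So for $t>0$ and $\lambda\ge1$, at most $1+\log\lambda/\log(d-1)$ of them have $\log(y/B)$ in the interval $[t,\lambda t]$. Two such intervals suffice.

For the solutions with $y<(4H)^{120d}$, take $t=\log B$ and
$$\lambda=\frac{120d\log(4H)}{\log B}\le120d\left(2+\frac{\log m}{\log B}\right)\le240dE\le360(d-1)E.$$
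Here we used $4H=4Bm\le B^2m$ and $\log B\ge(d/2)\log A\ge(d/4)\log A_0$.

If there are solutions with $y\ge(4H)^{120d}$, let $y_0$ be the least such $y$ and take $t=\log(y_0/B)>\frac12\log y_0$. By Lemma 4 we may take $\lambda=256$.

Since $360\cdot256<e^{12}$, fewer than $3+(12+\log E)/\log(d-1)$ solutions with $y>B^2$ belong to $\alpha_i$. By Lemmas 2 and 3, the total number of solutions is less than
$$5d+d\left(3+\frac{12+\log E}{\log(d-1)}\right).$$
Doubling this and adding 2 for $\pm\mathbf z_1$ gives $N$. ∎

*Proof of Theorem 2.* The Proposition covers $A\ge5^4$. If $A<5^4$, let $q\ge1$ be the power of 2 with $5^4/2\le qA<5^4$. Use coordinates $(x,y)$ with respect to a basis of $\Lambda$. A primitive point has an odd coordinate, so it satisfies one of the $2q$ congruences
$$x\equiv cy\pmod q,\qquad y\equiv cx\pmod q\qquad(0\le c<q).$$
That congruence defines a sublattice of index $q$ in $\Lambda$, in which the point is still primitive. Passing to this sublattice replaces $A$ by $qA\ge2^8$ and leaves $A_0=5^4$, and hence $N$, unchanged. By the Proposition, the number of primitive points of $\Lambda$ satisfying (1) is less than $2qN<(2\cdot5^4/A)N$. ∎
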